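# A fluctuation theorem for heat exchanges in coarsening ferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the heat that passes in a time $\tau$ between two Ising ferromagnets kept at different temperatures, when one or both are aging. Simulations have suggested that the Gallavotti–Cohen relation survives in this situation, with the temperatures of the baths. We prove it, with an explicit error bound that is uniform in the initial state and in the age. For an extended contact the relative error vanishes in any dimension $d\ge2$, however large the samples are. In $d=2$ it vanishes even for a single link, up to sizes $L\ll\sqrt\tau\,(\ln\tau)^{1/4}$, which may exceed the size of the domains by a diverging factor. In the same regimes the aging and the stationary state have the same large deviations. For finitely many links between arbitrarily large planar samples we prove one of the two inequalities contained in the relation.

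## I. Introduction

The heat $Q$ transferred in a long time $\tau$ between two bodies at inverse temperatures $\beta_1$ and $\beta_2$ is a random quantity. In a stationary state its distribution obeys the Gallavotti–Cohen fluctuation relation (FR) [1, 2]

$$\ln\frac{P(Q)}{P(-Q)}\simeq\Delta\beta\,Q,\qquad \Delta\beta=\beta_2-\beta_1 .\tag{1}$$

It is not evident that Eq. (1) should hold if one of the bodies is aging. A quenched ferromagnet keeps releasing the energy of its interfaces, and its slow degrees of freedom are assigned an infinite effective temperature [3]. Corberi, Gonnella and Piscitelli [4] addressed this question by simulating two square-lattice Ising models joined by two links, one of them coarsening. Taking $\tau$ proportional to the age $t_w$, they observed that $P(Q)$ approaches its stationary counterpart and that Eq. (1) is recovered with the bath temperatures.

Later analytical work on aging concerned the heat released to a single bath, in the large-$N$ model [5] and for Brownian oscillators [6]. A related symmetry was proposed for glasses under a partial equilibration hypothesis [7]. Thermal contacts have been solved exactly for independent spin pairs and for Ising chains, in the stationary regime [8].

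The existing proofs of the FR do not explain the findings of Ref. [4]. The exchange theorem of Ref. [9] needs bodies prepared in equilibrium. For a general preparation, the argument of Ref. [2] leaves an error of the order of the total number $N$ of spins. With $m$ links this is negligible only if $N\ll m\tau$. For two links and samples of side $L$ this means $L\ll\sqrt\tau$, and since domains grow as $\sqrt t$, coarsening is then over. Local fluctuation theorems [10] allow for infinite volume. However, they discard terms proportional to the surface of a space-time window, and for a contact these are as large as $Q$ itself.

In this paper we prove the FR without any assumption on the state of the samples. Let $v(r)$ be the number of sites within distance $r$ of the links, and let $\alpha=1/(2d-2)$. Fix two positive temperatures and $q>0$. *For every initial state, every $t_w\ge1$, every integer $r$ with $2\le r\le\tau$ and every integer $Q$ with $|Q|\le qm\tau$, the heat exchanged in $[t_w,t_w+\tau]$ obeys*

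$$\left|\ln\frac{P(Q)}{P(-Q)}-\Delta\beta\,Q\right|\le C\,\Omega,\qquad \Omega=\frac{\tau}{(\ln r)^{\alpha}}\left(m+\frac{v(r)}{r}\right).\tag{2}$$

*Moreover, if $P'$ refers to any other initial state and age, for instance to the stationary state, then*

$$|\ln P(Q)-\ln P'(Q)|\le C\,\Omega .\tag{3}$$

Here and below $C$ denotes constants that depend only on $d$, $q$ and the temperatures. The FR follows whenever $\Omega\ll m\tau$. We will see that this covers extended contacts in the thermodynamic limit, as well as the two-link geometry with a diverging number of domains. *In $d=2$ we also prove, for all sizes, all initial states and $\tau\ge2$, that*

$$\langle e^{-\Delta\beta Q}\rangle\le e^{Cm\tau/\ln\tau}.\tag{4}$$

Section II deals with a single sample and bounds its propagator from both sides. In Sec. III we couple two samples, define the heat, and develop a method to compare different evolutions. Equations (2)–(4) are proved in Sec. IV. Section V discusses what remains open.

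## II. Relaxation of a ferromagnet in contact with a single bath

A sample is any set of $n$ sites of $\mathbb Z^d$, $d\ge2$, with free boundary conditions and Hamiltonian

$$H(\sigma)=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y-\sum_xh_x\sigma_x,\qquad 0\le J_{xy}\le1,\quad |h_x|\le1 .\tag{5}$$

The pure model has $J_{xy}=1$ and $h_x=0$. Let $\sigma^x$ be $\sigma$ with the spin at $x$ reversed. Time is continuous, and this flip occurs at rate $c_x(\sigma)=w(\beta[H(\sigma^x)-H(\sigma)])$. Here $w(z)$ is either the Metropolis function $\min(1,e^{-z})$ or the heat-bath function $1/(1+e^z)$.

We use the standard graphical construction [11]. Each site carries a Poisson clock of rate 2, and each ring carries a mark $U$, uniform in $[0,1]$. At a ring the spin is set to $+1$ if $U\le\pi_x(\sigma)$ and to $-1$ otherwise, where $\pi_x=c_x/2$ if $\sigma_x=-1$ and $\pi_x=1-c_x/2$ if $\sigma_x=+1$.

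Two properties will be needed. First, $\pi_x$ increases with $\sigma$, so copies driven by the same rings and marks preserve their order. Second, $c_0\le\pi_x\le1-c_0$ for a constant $c_0>0$. Hence either outcome is *forced*, whatever the configuration, by a set of marks of probability $c_0$.

Let $\gamma$ be the Gibbs measure and $G_t(\sigma,\eta)$ the transition probability. The result of this section is that, *for $t$ larger than a constant and for all $\sigma,\eta$,*

$$\left|\ln\frac{G_t(\sigma,\eta)}{\gamma(\eta)}\right|\le\frac{Cn}{(\ln t)^{\alpha}} .\tag{6}$$

The upper bound is a pointwise form of Holley's decay of the free energy [12], and follows from Gross's argument [13]. The lower bound is the main point. It says that even a configuration of the opposite phase is reached with almost its equilibrium weight, in a time independent of $n$. Recent results on fast relaxation below $T_c$ [14] require plus boundary conditions or a biased initial state, and are not used here.

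Fix an integer $\ell\ge2$. We may assume $n\ge\ell$, since taking many distant copies of the sample multiplies both sides of Eq. (6) by their number. Let $K$ be the set of sites having some coordinate congruent to a given residue modulo $\ell$. The residue can be chosen so that $|K|\le dn/\ell$.

If the spins in $K$ are frozen in a configuration $\xi$, the rest splits into independent blocks of side less than $\ell$, with Gibbs measure $\gamma^\xi$. Changing $\xi$ changes the energy by at most $C|K|$. Therefore each $\xi$ has probability at least $e^{-Cn/\ell}$, and any two measures $\gamma^\xi$ agree pointwise within a factor $e^{Cn/\ell}$.

The relaxation time of a block is at most $e^{C\ell^{d-1}}$, for any $\xi$. This is the canonical path bound [15], obtained by flipping the spins in lexicographic order, so that only $O(\ell^{d-1})$ bonds are cut at each stage. We also use three standard facts [16] about a reversible chain with relaxation time $t_{\rm rel}$ and smallest equilibrium weight $\gamma_{\min}$:

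- One has $|G_t/\gamma-1|\le e^{-t/t_{\rm rel}}/\gamma_{\min}$.
- The logarithmic Sobolev inequality ${\rm Ent}(f^2)\le\Gamma\,\mathcal E(f,f)$ holds with $\Gamma\le Ct_{\rm rel}\ln(1/\gamma_{\min})$. For a product of chains it holds with the largest of their constants.
- For $f\ge0$ and $p>1$, $\ \mathcal E(f^{p-1},f)\ge4(p-1)p^{-2}\,\mathcal E(f^{p/2},f^{p/2})$.

Here $\mathcal E$ is the Dirichlet form and ${\rm Ent}(f)=\gamma(f\ln f)-\gamma(f)\ln\gamma(f)$.

We begin with the upper bound. Split the entropy into its conditional part given $\xi$ and the entropy of the marginal on $K$. For the whole sample this gives

$${\rm Ent}(f^2)\le\Gamma\,\mathcal E(f,f)+\frac{Cn}{\ell}\,\gamma(f^2),\qquad\Gamma=e^{C\ell^{d-1}} .\tag{7}$$

Let $f_t=G_t(\sigma,\cdot)/\gamma$ and $p(t)=1+\ell^{-1}e^{4t/\Gamma}$. With norms taken in $\gamma$,

$$\frac{d}{dt}\ln\|f_t\|_{p}=\frac{\dot p\,p^{-2}\,{\rm Ent}(f_t^p)-\mathcal E(f_t^{p-1},f_t)}{\gamma(f_t^p)}\le\frac{Cn}{\ell}\,\frac{\dot p}{p^2}.\tag{8}$$

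Since $\gamma_{\min}\ge e^{-Cn}$, the initial norm is at most $e^{Cn/\ell}$, and by Eq. (8) a bound of this form persists. At $t=(\Gamma/2)\ln\ell$ one has $p=1+\ell$, so that $\max f_t\le\gamma_{\min}^{-1/p}\|f_t\|_p\le e^{Cn/\ell}$.

For the lower bound we show that all initial states coalesce with a probability that is not too small. Let $X^\pm$ start from the configurations $\pm1$, with $K$ frozen at $\pm1$. With common rings and marks, every copy of the true dynamics lies between $X^-$ and $X^+$.

At a time $t_1=e^{C\ell^{d-1}}$ every block is in equilibrium up to a relative error $1/\ell$. Hence the laws of $X^+$ and $X^-$ outside $K$ agree within a factor $e^B$, with $B=Cn/\ell\ge1$. Let $M^\pm$ be their numbers of up spins outside $K$. Put $\delta=n/\sqrt\ell$ and $\rho={\rm Prob}(M^+-M^-\le\delta)$. For every $a$,

$${\rm Prob}(M^-\ge a)\le\rho+{\rm Prob}(M^+\ge a+\delta)\le\rho+e^{B}\,{\rm Prob}(M^-\ge a+\delta).\tag{9}$$

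Iterate this $k=\lfloor\sqrt\ell\rfloor+1$ times, starting from $a=0$. Since $k\delta>n$, we find $1\le\rho\sum_{j<k}e^{jB}\le\rho\,e^{kB}$. Thus $\rho\ge e^{-Cn/\sqrt\ell}$.

On this event the set $D$ where $X^+$ and $X^-$ differ has at most $(d+1)n/\sqrt\ell$ sites. During one more unit of time, require that each site of $D$ ring exactly once, with a mark forcing $+1$, and that no other neighbour of $D$ ring. This has probability at least $e^{-C|D|}$, and it makes all copies of the true dynamics coincide.

With $t_2=t_1+1$ we have shown that $G_{t_2}(\sigma,\cdot)\ge e^{-Cn/\sqrt\ell}\nu$, for a probability $\nu$ independent of $\sigma$. Detailed balance and the Cauchy–Schwarz inequality give

$$\frac{G_{2t_2}(\sigma,\eta)}{\gamma(\eta)}=\sum_\zeta\frac{G_{t_2}(\sigma,\zeta)G_{t_2}(\eta,\zeta)}{\gamma(\zeta)}\ge e^{-Cn/\sqrt\ell}\sum_\zeta\frac{\nu(\zeta)^2}{\gamma(\zeta)}\ge e^{-Cn/\sqrt\ell}.\tag{10}$$

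Both bounds persist at later times, by the Markov property. Taking $\ell$ to be a small multiple of $(\ln t)^{1/(d-1)}$ proves Eq. (6).

## III. Two ferromagnets in contact with different baths

We now join two samples, with Hamiltonians $H_1$ and $H_2$, by $m$ disjoint links $(x_i,y_i)$. The total energy is $H_1+H_2+V$, with $V=-\sum_i\sigma_{x_i}\sigma_{y_i}$. Each spin is updated as before, using the total energy and the temperature of its own sample.

The $2m$ linked sites form the *contact*. The *distance* of a site is its $\ell^1$ distance from the contact sites of its sample. We call $W_r$ the set of sites at distance at most $r$, so that $v(r)=|W_r|$.

If the link energy is shared equally between the samples, the heat passing from 1 to 2 is

$$Q=\frac12\sum_{\text{flips in }1}\delta V-\frac12\sum_{\text{flips in }2}\delta V .\tag{11}$$

Every flip of a contact spin contributes $\delta Q=\pm1$, and the other flips contribute nothing. Consider the probability $\mu\propto\exp[-\beta_1H_1-\beta_2H_2-\frac12(\beta_1+\beta_2)V]$. Since $w(z)=e^{-z}w(-z)$, every flip satisfies

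$$\mu(\sigma)c_x(\sigma)=e^{\Delta\beta\,\delta Q}\,\mu(\sigma^x)c_x(\sigma^x).\tag{12}$$

Comparing each trajectory with its time reverse, as in Refs. [2, 9], one finds that the heat measured from the state $\mu$ obeys

$$P_\mu(Q)=e^{\Delta\beta Q}P_\mu(-Q).\tag{13}$$

We will also need a rough lower bound, valid for any starting state:

$$P(Q)\ge e^{-Cm\tau}\qquad\text{for }|Q|\le qm\tau .\tag{14}$$

To see this, write $Q=\sum_iQ_i$ with integers $|Q_i|\le q\tau+1$. In any state of a link, the flips of its two spins give opposite values of $\delta Q$. So link $i$ transfers $Q_i$ if it has exactly $j=|Q_i|$ rings, on a prescribed sequence of sites and with prescribed forcing marks. This has probability $e^{-4\tau}(2c_0\tau)^j/j!\ge e^{-C\tau}$, independently for each link.

The algorithm of Ref. [4] instead scores $\pm2$ whenever a link passes from one aligned state to the other. Counting the passages contained in the time window gives an even integer that is odd under time reversal and differs from $Q$ by at most $2m$. It obeys Eq. (14), and Eq. (13) up to a factor $e^{Cm}$. All our conclusions therefore hold for that definition too.

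Our task is to transfer Eq. (13) to an arbitrary state. Given two processes $X$ and $Y$, we say that *$Y$ imitates $X$ with exponent $p\ge1$ and cost $A\ge0$* if

$$\langle f(X)\rangle\le e^{A}\,\langle f(Y)^p\rangle^{1/p}\tag{15}$$

for every functional $f\ge0$ of the trajectory of the contact spins. When such relations are chained, exponents multiply and costs add.

Suppose that $X$ and $Y$ are driven by the same rings. Let $S$ be a set of rings, chosen without looking at the marks, with the following property: the contact trajectories coincide whenever $X$ and $Y$ use the same marks outside $S$ and have the same outcomes on $S$.

Give $Y$ fresh independent marks on $S$, which does not alter its law. Given the rings and the marks of $X$, the fresh marks force the outcomes of $X$ with probability at least $c_0^{|S|}$. Hence $\langle g(Y)\rangle\ge\langle c_0^{|S|}g(X)\rangle$ for every contact functional $g\ge0$. Hölder's inequality with $g=f^p$ then gives Eq. (15), for any $0<\theta<1$, with

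$$p=\frac1{1-\theta},\qquad A=\ln\langle z^{|S|}\rangle,\qquad z=c_0^{-1/\theta}.\tag{16}$$

We apply this in two situations.

*(a) Removing bonds.* Let $X$ and $Y$ start from the same configuration, and let their update rules differ only on a set $\mathcal B$ of sites during a time $t$. Take for $S$ all the rings in that region. Then $|S|$ is a Poisson variable, and each process imitates the other at cost $2|\mathcal B|tz$.

*(b) Changing distant spins.* Let $X$ and $Y$ follow the same dynamics for a time at most $s$, from configurations that agree on $W_R$. Assume $R\ge\kappa s/2$, where $\kappa=2e^2(4d+4)$. We claim that each imitates the other at cost $2mze^{-R}$.

The usual bound on the speed of propagation is not sufficient here, because its error is much larger than the probabilities $e^{-Cm\tau}$ of interest. We therefore block the rare fast signals one by one.

Call a *chain* a sequence of rings at increasing times, each on the same site as the previous one or on a neighbour. A *crossing* is a chain from distance $R$ to the contact. A ring can produce a disagreement between $X$ and $Y$ only if one is already present on its site or on a neighbour. Tracing backwards, a disagreement at the contact requires a crossing all of whose rings produce disagreements. We may thus take for $S$ a smallest set of rings meeting all crossings.

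By Menger's theorem, $|S|$ equals the largest number of crossings with no ring in common. Each crossing ends with a chain of $R$ rings whose last one is on the contact. The mean number of such chains is

$$\lambda\le2m\,(2d+2)^R\,\frac{(2s)^R}{R!}\le2me^{-R}.\tag{17}$$

For Poisson clocks, the mean number of sets of $j$ disjoint chains is $\lambda^j/j!$. Hence ${\rm Prob}(|S|\ge j)\le\lambda^j/j!$ and $\langle z^{|S|}\rangle\le e^{z\lambda}$, which proves the claim.

## IV. Heat exchanges during phase-ordering

We now prove Eqs. (2) and (3). The idea is to isolate a neighbourhood of the contact for a short time, during which it forgets its state in the sense of Eq. (6). This is repeated often enough that distant spins cannot intervene.

If $r$ is bounded by a constant, both equations follow from Eq. (14), so we take $r$ large. Divide the observation window into $k=\lceil\kappa\tau/r\rceil$ intervals of length $s=\tau/k$. Then $r/(2\kappa)\le s\le r/\kappa$. Put $t=\sqrt r$ and $M=m+v(r)/r$. In Eq. (16) choose $z=r^{1/4}$, that is, $\theta=4\ln(1/c_0)/\ln r$.

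By averaging over $R$, there is an integer $R\in[r/2,r-1]$ for which the set $\mathcal B$ of sites at distance $0$, $1$, $R$ or $R+1$ has $|\mathcal B|\le CM$.

Consider first one interval, and two initial configurations $\sigma,\eta$ with the same contact spins. Let $X^\sigma$ be the true process. Let $\tilde X^\sigma$ be the process in which, during $[0,t]$ only, we remove the bonds between distances 0 and 1 and between distances $R$ and $R+1$. By (a), these two processes imitate each other at cost $CMr^{3/4}$.

Up to time $t$ the modified process consists of three independent parts: the contact, the region $I=W_R\setminus W_0$, and the exterior. The contact trajectory $\omega$ on $[0,t]$ has the same law for $\sigma$ and $\eta$. The region $I$ consists of two uncoupled samples. By Eq. (6), the laws of its configuration $\zeta$ at time $t$, starting from $\sigma$ and from $\eta$, agree within a factor $e^{A_1}$ with $A_1=Cv(r)/(\ln r)^\alpha$.

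Given $\omega$ and $\zeta$, let $F(\omega,\zeta)$ be the minimum, over the exterior configurations at time $t$, of the conditional value of $\langle f^{1/(1-\theta)}\rangle^{1-\theta}$. By (b), the conditional average of $f$ is at most $e^{Cm}F$ for every exterior configuration. Therefore

$$\langle f(\tilde X^\sigma)\rangle\le e^{Cm}\langle F\rangle_\sigma\le e^{Cm+A_1}\langle F\rangle_\eta\le e^{Cm+A_1}\big\langle f(\tilde X^\eta)^{1/(1-\theta)}\big\rangle^{1-\theta}.\tag{18}$$

Chaining $X^\sigma$, $\tilde X^\sigma$, $\tilde X^\eta$ and $X^\eta$, we conclude that on one interval $X^\eta$ imitates $X^\sigma$ with

$$p=(1-\theta)^{-3},\qquad A=\frac{CMr}{(\ln r)^\alpha}.\tag{19}$$

On $j$ intervals the same holds with the same exponent and cost $jA$. This follows by induction. Given the contact trajectory $\omega$ in the first interval, let $F(\omega)$ now be the minimum of the conditional value of $\langle f^p\rangle^{1/p}$ over the configurations at time $s$ compatible with $\omega$. The inductive hypothesis and Eq. (19) give

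$$\langle f\rangle_\sigma\le e^{(j-1)A}\langle F\rangle_\sigma\le e^{jA}\langle F^p\rangle_\eta^{1/p}\le e^{jA}\langle f^p\rangle_\eta^{1/p}.\tag{20}$$

Since $kA\le C\Omega$, choosing for $f$ the indicator of a given value of the heat yields

$$P_\sigma(Q)\le e^{C\Omega}P_\eta(Q)^{1/p},\qquad 1-\frac1p\le\frac{C}{\ln r}.\tag{21}$$

It remains to average over the state at time $t_w$. If $t_w\ge1$, every configuration of the contact has probability at least $e^{-Cm}$, since it can be forced during the last unit of time. The same lower bound holds under $\mu$.

For any two such states, average Eq. (21) first over the configurations $\eta$ that share the contact spins of $\sigma$, and then over $\sigma$. This gives $P'(Q)\le e^{C\Omega+Cm}P(Q)^{1/p}$. By Eq. (14),

$$\ln P'(Q)-\ln P(Q)\le C\Omega+Cm+\frac{Cm\tau}{\ln r}\le C\Omega .\tag{22}$$

Exchanging the two states proves Eq. (3). Taking $P'=P_\mu$ and using Eq. (13) proves Eq. (2).

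Let us see what this means in the two geometries of interest. Suppose first that the links form a $(d-1)$-dimensional cubic array with fixed spacing. Then $v(r)=O(mr)$ for $r\le m^{1/(d-1)}$, and the largest such $r$ not exceeding $\tau$ gives

$$\frac{\Omega}{m\tau}=O\big([\ln\min(m,\tau)]^{-\alpha}\big).\tag{23}$$

The FR therefore holds as $m$ and $\tau$ diverge, at any relative speed. The volume does not appear, so the thermodynamic limit may be taken first and coarsening may go on forever.

Suppose instead that $d=2$ and $m$ is fixed, as in Ref. [4]. Choosing $r=\lfloor\tau\rfloor$ and using $v(r)\le N=O(L^2)$ gives

$$\frac{\Omega}{\tau}=O\!\left(\frac{1+L^2/\tau}{\sqrt{\ln\tau}}\right).\tag{24}$$

In the aging limit $t_w\propto\tau$, the ratio $L^2/\tau$ measures the number of domains. The FR holds for every fixed value of this ratio, and also when it diverges more slowly than $\sqrt{\ln\tau}$.

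We finally prove Eq. (4), which places no restriction on $L$. We adapt the idea of Holley and Stroock [17] that in two dimensions free energy cannot be supplied from infinity at a finite rate.

Let $u(\sigma)=\langle e^{-\Delta\beta Q}\rangle_\sigma$, with $Q$ collected over $[0,t]$. By Eq. (12), $\mu u$ solves the master equation. That is, $\mu(g\,\partial_tu)=\mu(u\,\mathcal Lg)$ for every $g$, where $\mathcal L$ is the generator.

Fix an integer $R\ge2$ and $0<\epsilon\le1/2$. For $0\le j\le R$ put

$$\phi_j=\frac\pi2\,\frac{\ln(j+1)}{\ln(R+1)},\qquad \Theta_j=(1-\epsilon)\sin^2\phi_j .\tag{25}$$

Set $\Theta_j=\Theta_R$ for $j>R$, and let $a_j=\Theta_j-\Theta_{j-1}$ and $b_j=1-\Theta_{j-1}$. For $1\le j\le R$, let $\mu_j$ be the conditional $\mu$-average over the spins in $W_j$, and let $\mu_{R+1}$ be the full average. Define

$$u_0=u,\qquad u_j=\big[\mu_j(u_{j-1}^{1/b_j})\big]^{b_j},\qquad Z=u_{R+1}.\tag{26}$$

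At step $j$, any configuration of the newly averaged spins has conditional probability at least $e^{-C}$ per spin. Since $b_j\le1$ and $b_{R+1}=\epsilon$, this implies

$$\max u\le Z\,e^{CmR^2+C\epsilon N}.\tag{27}$$

Initially $Z=1$, so we need only bound its growth. Let $\psi_j=(u_{j-1}/u_j)^{1/b_j}$ and $f=\prod_{j=1}^{R+1}\psi_j$. Then $f_j\equiv\mu_jf=\prod_{i>j}\psi_i$, and in particular $\mu(f)=1$. Moreover

$$g\equiv\prod_{j=1}^Rf_j^{a_j}=\prod_{i=1}^{R+1}\psi_i^{1-b_i}=\frac{fZ}{u}.\tag{28}$$

Differentiating Eq. (26), and writing $g^x(\sigma)=g(\sigma^x)$, we obtain

$$\frac{d\ln Z}{dt}=\mu(f\,\partial_t\ln u)=\frac{\mu(u\,\mathcal Lg)}{Z}=\sum_xD_x,\qquad D_x=\mu\!\left(c_xf\Big[\frac{g^x}{g}-1\Big]\right).\tag{29}$$

For $x\in W_1$ one has $g^x=g$, so $D_x=0$. Let $x$ be at distance $j+1\ge2$. The measure $\nu=c_x\mu$ is invariant under the flip at $x$. For $i\le\min(j,R)$, let $\tilde f_i$ be the conditional $\nu$-average of $f$ over $W_i$, and define $s_i$ by $\tilde f_i^x/\tilde f_i=e^{2s_i}$.

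If $i<j$, the rate $c_x$ does not depend on the spins in $W_i$, so $\tilde f_i=f_i$. If $i=j$, the ratio $\tilde f_j/f_j$ is bounded above and below. Hence

$$g^x/g=\exp\Big(y+2\sum_ia_is_i\Big),\qquad |y|\le Ca_j ,\tag{30}$$

where $y$ is odd under the flip and independent of the spins in $W_j$. Both $y$ and $s_i$ are thus independent of the spins in $W_i$.

Apply convexity of the exponential with weights $a_i/\Theta_j$, replace $f$ by $\tilde f_i$ in the $i$-th term, and symmetrize under the flip. The result is

$$D_x\le\sum_i\frac{a_i}{\Theta_j}\;\nu\Big(\sqrt{\tilde f_i\tilde f_i^x}\,\big[\cosh\big(y+(2\Theta_j-1)s_i\big)-\cosh s_i\big]\Big).\tag{31}$$

The square bracket is at most $(e^{|y|}-1)\cosh s_i$. Put $\chi_j=\Theta_j(1-\Theta_j)$, so that $|2\Theta_j-1|\le1-\chi_j$. By convexity the bracket is also at most $\chi_j[\cosh(y/\chi_j)-1]$, which does not exceed $y^2/\chi_j$ when $|y|\le\chi_j$. Since $\nu\big((\tilde f_i\tilde f_i^x)^{1/2}\cosh s_i\big)=\nu(f)\le1$, we find

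$$D_x\le C\min(a_j,\ a_j^2/\chi_j).\tag{32}$$

The right-hand side vanishes for $j>R$. For $j\le R$, let $\delta_j=\phi_j-\phi_{j-1}\le C/(j\ln R)$. Equation (25) gives $a_j\le\delta_j(3\sqrt{\chi_j}+\delta_j)$, so $D_x\le C\delta_j^2$. In $d=2$ there are at most $8m(j+1)$ sites at distance $j+1$, and therefore

$$\frac{d\ln Z}{dt}\le\sum_{j=1}^R\frac{Cm}{j\ln^2R}\le\frac{Cm}{\ln R}.\tag{33}$$

Inserting this in Eq. (27), letting $\epsilon\to0$ and choosing $R=\lceil\tau^{1/4}\rceil+1$ proves Eq. (4).

Equation (4) implies $P(-Q)\le e^{-\Delta\beta Q+Cm\tau/\ln\tau}$. At fixed $m$, every value of the heat that is not exponentially rare thus satisfies $\ln[P(Q)/P(-Q)]\ge\Delta\beta\,Q-o(\tau)$, which is one half of the FR. By Jensen's inequality we also have $\Delta\beta\langle Q\rangle\ge-Cm\tau/\ln\tau$. A sample coarsening in the colder bath therefore cannot send a steady current to the hotter one, in spite of its infinite effective temperature.

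## V. Conclusions and perspectives

The fluctuation relation observed numerically in Ref. [4] is a theorem in the regimes of Eqs. (23) and (24). It holds for each value of the heat of order $m\tau$, at all positive temperatures including the critical one, and with random ferromagnetic bonds or random fields. Both samples may be aging. The proof needs no separation into fast and slow degrees of freedom. The memory of the preparation can be erased at a cost negligible compared with $m\tau$, so no effective temperature can enter the large deviations of $Q$.

The results have two limitations. First, Eq. (3) compares probabilities on the exponential scale, and does not say that typical fluctuations coincide in the aging and stationary states. The logarithmic rates are presumably far from optimal, and are not meant for a quantitative comparison with simulations.

Second, for a fixed number of links we have not proved the full relation when the thermodynamic limit is taken first. In $d=2$ only the inequality (4) is established there, and for $d\ge3$ even that is open. A bound $Cn\,t^{-a}$ in place of Eq. (6) would be the natural first step towards enlarging the range of Eq. (24).
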